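\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GK}{GKdim}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fr}{\mathfrak}
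\newcommand{\wt}{\widetilde}

\title[Representations with finite-dimensional self-extensions]{Irreducible representations of nilpotent groups with finite-dimensional self-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible complex representations of a finitely generated nilpotent group whose self-extension spaces are finite-dimensional over all subgroups of finite index. Whatever the nilpotency class, they are induced from holonomic modules over quantum tori, subject to an explicit condition on double cosets. We also prove a Bernstein inequality in arbitrary class. For torsion-free groups with cyclic center, we describe the faithful irreducible representations of least dimension in terms of coadjoint orbits.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dixmier, the primitive quotients of the enveloping algebra of a complex nilpotent Lie algebra are Weyl algebras~\cite[Theorem 4.7.9]{Dix}. Thus irreducible representations in any nilpotency class reduce to those of Heisenberg algebras, and the smallest ones are the holonomic modules. For a finitely generated nilpotent group $G$, there is no such reduction. Already in class three, there are irreducible representations that are not induced from any subquotient of class at most two (see Example~\ref{ex:three}). In this paper representations carry no topology, and $\ind_H^G\rho=\CC[G]\otimes_{\CC[H]}\rho$.

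Motivated by higher-dimensional adeles, Parshin~\cite[\S~5.4]{ParICM} asked for a reasonable class of irreducible representations of $G$, for their moduli spaces, and for an analog of the orbit method. He conjectured that an irreducible representation is monomial if and only if it has finite weight, that is, contains a character of some subgroup with finite non-zero multiplicity. This was proved by Arnal and Parshin~\cite{AP} in class two and by Beloshapka and Gorchinskiy~\cite{BeGo} in general (see also~\cite{NS}). Moduli of monomial representations were described in class two~\cite{Par} and for unitriangular matrices of order four~\cite{Bel}. Non-monomial irreducible representations exist whenever $G$ is not virtually abelian~\cite{Seg}, and they lie outside this theory.

\medskip

We ask which of \emph{all} irreducible representations have a finite-dimensional deformation theory. Deformations of $\pi$ are governed by $\Ext^*_G(\pi,\pi)=\bigoplus_i\Ext^i_G(\pi,\pi)$. Call $\pi$ \emph{Ext-finite} if
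$$
\dim\Ext^*_{G'}(\pi,\pi)<\infty\quad\text{for every subgroup $G'\subset G$ of finite index.}
$$
The restriction of $\pi$ to $G'$ is a finite direct sum of irreducible representations. Hence, if a class of irreducible representations is closed under passing to such summands and has finite-dimensional $\Ext^*$ between its members, then all its members are Ext-finite.

Every irreducible $\pi$ can be written as $\ind_D^G\rho$ with $(D,\rho)$ a \emph{cuspidal pair} (see Proposition~\ref{prop:cusp}). This means that $\rho$ is an irreducible representation of the subgroup~$D$, that $\rho$ is not induced from a subgroup of infinite index, and that $\Gamma=D/Z$ is torsion-free, where $Z\subset D$ consists of the elements acting by scalars. Let $\chi\colon Z\to\CC^*$ be the corresponding character. Then $\rho$ is a simple module over the twisted group algebra $A=\CC[D]\otimes_{\CC[Z]}\chi$ of $\Gamma$. If $\Gamma$ is abelian, then $A$ is a quantum torus, and its modules are systems of $q$-difference equations.

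Write $h(\cdot)$ for the Hirsch length, put $Z^g=gZg^{-1}$, and let $\chi^g$ be the conjugate character of $Z^g$. Call $g\in G$ \emph{resonant} if the character $\chi^g/\chi$ of $Z\cap Z^g$ has finite order. This property depends only on the double coset $DgD$. Our main result is the following.

\begin{thmA}
Let $G$ be a finitely generated nilpotent group, and let $\pi=\ind_D^G\rho$ be an irreducible complex representation, where $(D,\rho)$ is a cuspidal pair. Then $\pi$ is Ext-finite if and only if both of the following conditions hold:
\begin{itemize}
\item[(i)] the group $\Gamma$ is abelian and $\rho$ is a holonomic module over the quantum torus~$A$, that is, its Gelfand--Kirillov dimension is $h(\Gamma)/2$;
\item[(ii)] there are only finitely many resonant double cosets $DgD$, and each of them satisfies $h(D\cap D^g)-h(Z\cap Z^g)=h(\Gamma)$.
\end{itemize}
\end{thmA}

By (i), the group $\rho(D)$ has class at most two. Thus finiteness of self-extensions restores Dixmier's reduction. By a theorem of Brookes and Groves~\cite[Theorem~4.2]{BrGr2}, condition (i) further implies that $A$ becomes a tensor product of one-parameter quantum tori after passing to a subgroup of finite index in $\Gamma$. Condition~(ii) involves only $D$, $Z$, and $\chi$. Monomial representations correspond to $\Gamma=1$.

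\medskip

The proof rests on a structure theorem for cuspidal pairs. To state its consequences, put
$$
j(\pi)=\min\{i\mid \Ext^i_G(\pi,\CC[G])\ne0\},\qquad \delta(\pi)=h(G)-j(\pi).
$$
We call $\delta(\pi)$ the \emph{functional dimension} of $\pi$. If $\pi$ is induced from a character of $H$, then $\delta(\pi)=h(G)-h(H)$. For modules over quantum tori, $\delta$ is the Gelfand--Kirillov dimension.

\begin{thmB}
Let $(D,\rho)$ be a cuspidal pair. Then no element of $D\smallsetminus Z$ has an eigenvector in $\rho$, and
$$
2\,\delta(\rho)\geqslant h(\Gamma)+h([\Gamma,\Gamma]).
$$
\end{thmB}

The first assertion determines all weights of all irreducible representations. In particular, it gives another proof of Parshin's conjecture (see Corollary~\ref{cor:weights}). The second one leads to a form of the orbit method that needs no hypothesis on weights.

\begin{thmC}
Let $G$ be a finitely generated torsion-free nilpotent group with infinite cyclic center, and let $\fr g$ be its Lie algebra over $\QQ$. Let $2n$ be the least dimension of the coadjoint orbit of a functional $f\in\fr g^*$ that is non-zero on the center. Then the least functional dimension of a faithful irreducible complex representation of $G$ is $n$.

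Every faithful irreducible $\pi$ with $\delta(\pi)=n$ is Ext-finite, and hence is induced from a holonomic module over a quantum torus as in Theorem~A. For some such $f$ with orbit of dimension $2n$, the Lie algebra of $Z$ is the orthogonal complement to that of $D$ with respect to the form $f([\cdot,\cdot])$.
\end{thmC}

\medskip

Let us describe the closest earlier work. Holonomic $q$-difference systems, their Bernstein inequality, and their finiteness properties are due to Sabbah~\cite{Sab}. Reduction to modules that cannot be induced further is a well-known technique~\cite{Seg,BB,Tush}. We use the notion of an impervious module, developed by Brookes and Groves~\cite{Br1,BrGr1,BrGr2}. For abelian $\Gamma$, Theorem~B is known and the inequality is due to Brookes~\cite{Br2}. The latter paper also contains a reduction to class two under a different finiteness hypothesis, namely, finite presentability of an abelian-by-nilpotent group. Section~\ref{sec:torsion} is close in spirit to these works, and we make no claim of priority for Corollary~\ref{cor:free}(i),(iii).

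The main difficulty in Theorem~A is to produce infinitely many extensions. These are homology classes of $\Gamma$ with coefficients in $\rho^\vee\otimes\rho$, where $\rho^\vee$ is the homological dual. This module need not be finitely generated over $\Gamma$, so the usual semicontinuity arguments are not available. Moreover, generic freeness does not apply directly, because the diagonal is not normal in $\Gamma\times\Gamma$. We prove that $\rho^\vee\otimes\rho$ is torsion-free over the whole normal closure of the diagonal. We then detect homology classes by means of a space of continuous $p$-adic functions on this normal subgroup. This last step is the reason for passing to subgroups of finite index. We do not know whether finite-dimensionality of $\Ext_G^*(\pi,\pi)$ alone implies condition (i).

\medskip

Section~\ref{sec:prel} collects standard facts and introduces cuspidal pairs. Section~\ref{sec:torsion} contains the torsion-freeness theorem and the Bernstein inequality. In Section~\ref{sec:hom}, we bound homology from above and from below. Theorems A, B, and C are proved in Section~\ref{sec:main}, which ends with examples.

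\section{Preliminaries}\label{sec:prel}

\subsection{Notation and standard facts}

Throughout, $G$ is a finitely generated nilpotent group, while $\Lambda$ and $\Gamma$ are finitely generated torsion-free nilpotent groups. A \emph{hyperplane} in a group is the kernel of a surjection onto $\ZZ$. The \emph{isolator} of a subgroup $H$ is the group of all roots of elements of $H$; it contains $H$ with finite index. A subgroup is \emph{isolated} if it equals its isolator. Isolated normal subgroups of $\Lambda$ correspond to ideals in its Malcev Lie algebra over $\QQ$.

We shall use the following facts.
\begin{itemize}
\item[(F1)] Every subgroup of infinite index in $G$ lies in a hyperplane. The group $G$ is residually finite, and its profinite topology induces the profinite topology on every subgroup (see~\cite{SegBook}).
\item[(F2)] If $K$ is a field and $V$ is a finitely generated $K[G]$-module with $H_0(G,V)=0$, then $H_i(G,V)=0$ for all $i$ (see~\cite{Dw,Rob}).
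\item[(F3)] Endomorphisms of an irreducible complex representation of $G$ are scalars. Conversely, if $\rho$ is an irreducible representation of $H\subset G$ and $\End_G(\ind_H^G\rho)=\CC$, then $\ind_H^G\rho$ is irreducible~\cite[\S\S~3.1, 3.2]{BeGo}.
\end{itemize}

\subsection{Twisted group algebras}

Let $A$ be a twisted group algebra of $\Lambda$ over a field $K$. Its non-zero homogeneous elements are called \emph{monomials}. They form a central extension $\wt\Lambda$ of $\Lambda$ by $K^*$. If $g,s\in\Lambda$ commute, then we denote the commutator of their lifts by $\langle g,s\rangle\in K^*$. We regard $A^{\op}$ as a twisted group algebra of $\Lambda$ by means of the map $g\mapsto g^{-1}$. This inverts the pairing $\langle\cdot,\cdot\rangle$.

For a subgroup $H\subset\Lambda$, the subalgebra $A_H$ is a Noetherian domain. Let $F_H$ be its division ring of fractions, and put $\rk_HV=\dim_{F_H}(F_H\otimes_{A_H}V)$. If $N$ is normal in $\Lambda$, then $A_N\smallsetminus\{0\}$ is an Ore set in $A$, and the localization is a crossed product $F_N*(\Lambda/N)$~\cite[\S~37]{Pass}. In particular, the $A_N$-torsion elements of an $A$-module form a submodule.

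We call $A$ \emph{non-degenerate} if all its central monomials are scalars. In this case, for each central element $s\ne1$ of $\Lambda$, the character $\langle\cdot,s\rangle$ of $\Lambda$ has infinite order. Opposite algebras and tensor products of non-degenerate algebras are non-degenerate.

\begin{lemma}\label{lem:ideal}
Let $A$ be non-degenerate, let $S\subset\Lambda$ be central, and let $\Lambda_0\subset\Lambda$ have finite index. Then the only ideals of $A_S$ stable under conjugation by $\Lambda_0$ are $0$ and $A_S$.
\end{lemma}
\begin{proof}
The characters $\langle\cdot,s\rangle$, $s\in S$, have pairwise distinct restrictions to $\Lambda_0$. Hence a stable subspace is spanned by monomials, and these are units.
\end{proof}

The \emph{grade} $j(M)$ of a non-zero finitely generated $A$-module is the least $j$ with $\Ext^j_A(M,A)\ne0$. We put $M^\vee=\Ext_A^{j(M)}(M,A)$. Two more known facts are needed.
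\begin{itemize}
\item[(F4)] The algebra $A$, being an iterated skew Laurent extension of $K$, is Auslander regular~\cite{Ek,ASZ}. Thus it has finite global dimension, and all non-zero submodules of $\Ext_A^i(M,A)$ have grade at least $i$.
\item[(F5)] Let $\Lambda$ be abelian. Then $\GK M+j(M)=h(\Lambda)$~\cite{GL}, and the growth function of $M$ is $O(n^{\GK M})$~\cite[\S~5]{MP}. The global dimension of $A$ is the largest rank of a subgroup $J$ such that $A_J$ is commutative~\cite{Br2}.
\end{itemize}

\subsection{Impervious modules}

\begin{definition}
A non-zero module is \emph{impervious} if none of its non-zero submodules is induced from a subgroup of infinite index. By (F1), it is enough to consider hyperplanes.
\end{definition}

The next lemma holds both for twisted group algebras and for $\CC[G]$.

\begin{lemma}\label{lem:sub}
A non-zero submodule of a module induced from a subgroup of infinite index is not impervious.
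\end{lemma}
\begin{proof}
We may write the induced module as $\bigoplus_{i\in\ZZ}t^iV$, where $V$ is a module for a hyperplane and $t$ generates the quotient. Given a submodule $Y\ne0$, take the least $w\geqslant0$ for which $U=Y\cap\bigoplus_{i=0}^wt^iV$ is non-zero. Each non-zero element of $U$ has a non-zero component of degree $w$. Hence the sum $\sum_it^iU\subset Y$ is direct, and it is induced from $U$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $M$ be a simple impervious $A$-module of grade $j$. Then $M^\vee$ is impervious and $M$ embeds into $\Ext^j_A(M^\vee,A)$.
\end{lemma}
\begin{proof}
Let $V\subset M^\vee$ be a non-zero submodule. By (F4), we have $j(V)\geqslant j$. Taking cohomology of degree $j$ in the isomorphism
$$
\RHom(V,\RHom(M,A))\simeq\RHom(M,\RHom(V,A)),
$$
we get $\Hom(V,M^\vee)\simeq\Hom(M,\Ext^j(V,A))$. Thus $M$ embeds into $\Ext^j(V,A)$. If $V$ were induced from a hyperplane, then so would be $\Ext^j(V,A)$, contrary to Lemma~\ref{lem:sub}.
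\end{proof}

\begin{lemma}\label{lem:product}
For $i=1,2$, let $M_i$ be a simple impervious module of grade $j_i$ over a twisted group algebra $A_i$ of $\Gamma_i$. Put $B=A_1^{\op}\otimes A_2$. Then the left $B$-module $T=M_1^\vee\otimes M_2$ and the right $B$-module $T'=M_1\otimes M_2^\vee$ are impervious, and $T'$ embeds into $\Ext_B^{j_1+j_2}(T,B)$.
\end{lemma}
\begin{proof}
Suppose that a non-zero submodule of $T$ is induced from a module $U$ for the kernel of a surjection $\varphi\colon\Gamma_1\times\Gamma_2\to\ZZ$. Assume first that $\varphi(\Gamma_2)\ne0$. Then $A_2U$ is induced from a hyperplane in $\Gamma_2$, and it lies in a direct sum of copies of $M_2$. A non-zero element of $A_2U$ with the fewest non-zero coordinates generates a submodule that embeds into $M_2$. This contradicts Lemma~\ref{lem:sub}. Since $M_1^\vee$ and $M_2^\vee$ are impervious, the case $\varphi(\Gamma_1)\ne0$ and the module $T'$ are treated in the same way. The last assertion follows from Lemma~\ref{lem:dual} and the K\"unneth formula.
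\end{proof}

\subsection{Cuspidal pairs}

Cuspidal pairs $(D,\rho)$ and the associated data $Z$, $\chi$, $\Gamma$, $A$ were defined in the introduction. We write $M$ for $\rho$ regarded as an $A$-module. It is simple and impervious, and $A$ is non-degenerate by (F3).

\begin{proposition}\label{prop:cusp}
Every irreducible complex representation $\pi$ of $G$ is induced from a cuspidal pair.
\end{proposition}
\begin{proof}
Among all pairs with $\pi\simeq\ind_D^G\rho$, choose one that minimizes first $h(D)$, then $h(D/Z)$, and then the order of the torsion subgroup of $D/Z$. Then $\rho$ is irreducible and is not induced from a subgroup of infinite index.

If $D/Z$ has torsion, choose $z\in D$ whose image in $D/Z$ is central of prime order. The operator $\rho(z)$ is diagonalizable with finitely many eigenspaces, which are permuted by $D$. Hence $\rho$ is induced from the stabilizer $D_1$ of an eigenspace. The new scalar subgroup $Z_1$ contains $Z$ and $z$. Either $h(D_1/Z_1)<h(D/Z)$, or $Z_1/Z$ is finite and $D_1/Z_1$ has a smaller torsion subgroup. Both cases contradict the choice of $(D,\rho)$.
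\end{proof}

For two cuspidal pairs, Frobenius reciprocity, Mackey's formula, and Lemma~\ref{lem:sub} give
$$
\Hom_G(\ind_{D_1}^G\rho_1,\ind_{D_2}^G\rho_2)\simeq\bigoplus_{D_1gD_2}\Hom_{D_1\cap D_2^g}(\rho_1,\rho_2^g),
$$
where the sum is over the double cosets such that $D_1\cap D_2^g$ has finite index in $D_1$. Together with (F3), this decides which cuspidal pairs induce irreducible representations and when two such representations are isomorphic (cf.~\cite[\S~4.3]{BeGo} and~\cite{BB}).

\section{Torsion in impervious modules}\label{sec:torsion}

\subsection{A triangle inequality}

The following lemma is a version for arbitrary modules of the seminorm property of non-commutative Alexander norms~\cite{FH}.

\begin{lemma}\label{lem:triangle}
Let $V$ be a module over a crossed product $F*\ZZ^2$, where $F$ is a division ring. For $0\ne u\in\ZZ^2$, let $r(u)$ be the rank of $V$ over $F*\ZZ u$. Then $r(u-w)\leqslant r(u)+r(w)$ for all linearly independent $u,w$.
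\end{lemma}
\begin{proof}
We may assume that $r(u)$ and $r(w)$ are finite. Let $\bar u,\bar w$ be homogeneous units of degrees $u,w$. Take $v_1,\dots,v_s\in V$ independent over $F*\ZZ(u-w)$. For $a,b\geqslant0$, order the triples $(a,b,i)$ first by $a+b$, then by $a$, and then by $i$. Call a triple standard if $\bar u^a\bar w^bv_i$ is not an $F$-linear combination of the vectors attached to smaller triples.

The vectors attached to standard triples are independent over $F$. A non-standard triple remains non-standard when $a$ or $b$ is increased. If all triples in a row $\{(a,b,i)\mid a\geqslant0\}$ are standard, call this row full. The vectors $\bar w^bv_i$ attached to full rows are independent over $F*\ZZ u$, so there are at most $r(u)$ full rows. Likewise, there are at most $r(w)$ full columns. Only finitely many standard triples lie outside these rows and columns.

Thus the vectors with $a+b\leqslant n$ span a space of dimension at most $(r(u)+r(w))n+O(1)$. On the other hand, the $s(n+1)$ vectors with $a+b=n$ are independent by the choice of the $v_i$. Therefore $s\leqslant r(u)+r(w)$.
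\end{proof}

\subsection{Minimal subgroups with torsion}

\begin{theorem}\label{thm:torsion}
Let $A$ be a non-degenerate twisted group algebra of $\Lambda$, and let $T$ be an impervious $A$-module. Let $S$ be minimal among the isolated normal subgroups of $\Lambda$ such that $T$ is not torsion-free over $A_S$. Then the following holds:
\begin{itemize}
\item[(a)] $\Lambda$ acts trivially on $\Hom(S,\ZZ)$;
\item[(b)] if $S$ is central, then $\langle s,s'\rangle$ has infinite order for some $s,s'\in S$.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly $S\ne1$. Passing to a submodule, we may assume that $T$ is torsion over $A_S$. The action of $\Lambda$ on $\Hom(S,\ZZ)$ is unipotent, so there are $\Lambda$-invariant surjections $S\to\ZZ$.

\smallskip
\emph{Step 1.} Let $\ell\colon S\to\ZZ$ be any invariant surjection, and put $S_1=\ker\ell$. We construct a non-zero $A_S$-module $W$ with the following properties:
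\begin{itemize}
\item $W$ is torsion over $A_S$ and torsion-free over $A_{S_1}$;
\item $W$ is uniform, that is, any two non-zero submodules have a non-zero intersection;
\item the isomorphism class of $W$ is fixed by a subgroup $\Lambda_0\subset\Lambda$ of finite index.
\end{itemize}
By minimality of $S$, the module $T$ embeds into $\overline T=F_{S_1}\otimes_{A_{S_1}}T$. This is a torsion module over the skew Laurent ring $F_{S_1}*(S/S_1)$. Its cyclic submodules are finite-dimensional over $F_{S_1}$, so it has a simple submodule $W$. Every non-zero $A_S$-submodule of $W$ localizes to $W$, whence $W$ is uniform over $A_S$.

Let $\Lambda_0$ be the stabilizer of the isomorphism class of $W$, and let $U\subset\overline T$ be the sum of all submodules isomorphic to $W$. The sum of the translates $gU$, $g\in\Lambda/\Lambda_0$, is direct. Hence the non-zero submodule of $T$ generated by $U\cap T$ is induced from $\Lambda_0$. Since $T$ is impervious, $\Lambda_0$ has finite index.

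\smallskip
\emph{Step 2.} Suppose that (a) fails. By unipotence, there are $g\in\Lambda$, $\xi\in\Hom(S,\ZZ)$, an invariant surjection $\ell$, and an integer $m>0$ such that
$$
\xi(gsg^{-1})=\xi(s)+m\ell(s),\qquad s\in S.
$$
Changing $\xi$ and $m$, we may assume that $(\ell,\xi)\colon S\to\ZZ^2$ is surjective. Apply Step~1 to $\ell$, and replace $g$ by a positive power that lies in $\Lambda_0$. In the standard basis $y,z$ of $\ZZ^2$, the element $g$ acts by $y\mapsto y+mz$ and $z\mapsto z$.

For an $A_S$-submodule $X\subset W$ and $0\ne u\in\ZZ^2$, let $r(u,X)$ be the rank of $X$ with respect to the preimage of $\ZZ u$ in $S$. Lemma~\ref{lem:triangle} applies to this function after localization with respect to $\ker(\ell,\xi)$. If $u$ is primitive and $X$ is cyclic, then $r(u,X)$ is finite, because $X$ is torsion over $A_S$. If $X\ne0$, then
$$
r(kz,X)=k\rk_{S_1}X\geqslant k\qquad\text{for all }k>0.
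$$

Let $c(u)$ be the minimum of $r(u,X)$ over all $X\ne0$. Since $g$ fixes the class of $W$, we have $c(y+kmz)=c(y)<\infty$ for all $k>0$. By uniformity, for each $k$ there is a single submodule $X_k\ne0$ at which both minima are attained. Lemma~\ref{lem:triangle} now gives
$$
km\leqslant r(kmz,X_k)\leqslant r(y+kmz,X_k)+r(y,X_k)=2c(y).
$$
This is impossible for large $k$, which proves (a).

\smallskip
\emph{Step 3.} Suppose that $S$ is central and all $\langle s,s'\rangle$ are roots of unity. Then the domain $A_S$ is finite over its center, so every cyclic torsion module has a non-zero annihilator. Take $W$ as in Step~1. Since $A_S$ is Noetherian and $W$ is uniform, there is a largest ideal among the annihilators of non-zero submodules of $W$. It is non-zero, proper, and stable under $\Lambda_0$. This contradicts Lemma~\ref{lem:ideal}.
\end{proof}

\begin{corollary}\label{cor:free}
Let $A$ be a non-degenerate twisted group algebra of $\Gamma$, and let $E$ be the isolator of $[\Gamma,\Gamma]$.
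\begin{itemize}
\item[(i)] For any $\gamma\in\Gamma$, impervious $A$-modules are torsion-free over $A_N$, where $N$ is the isolator of the subgroup generated by $E$ and $\gamma$.
\item[(ii)] Impervious modules over $B=A^{\op}\otimes A$ are torsion-free over $B_N$, where
$$
N=\{(\gamma_1,\gamma_2)\in\Gamma\times\Gamma\mid \gamma_1E=\gamma_2E\}.
$$
\item[(iii)] If $\Gamma$ is abelian and $A_J$ is commutative, then impervious $A$-modules are torsion-free over $A_J$.
\end{itemize}
\end{corollary}
\begin{proof}
In case (iii), let $N$ be the isolator of $J$. In each case, $N$ is isolated and normal. If the assertion fails, then $N$ contains a subgroup $S$ as in Theorem~\ref{thm:torsion}. In case~(iii), this contradicts~(b) at once.

For the other cases, let $\fr a$ and $\fr s$ be the Lie algebras of $\Gamma$ and $S$, and put $\fr e=[\fr a,\fr a]$. Note that $\langle e,s\rangle$ is a root of unity if $e\in E$ and $s$ is central in $\Gamma$, since $\langle\cdot,s\rangle$ is a character.

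(i) By (a), the ideal $\fr p=[\fr a,\fr s]$ equals $[\fr s,\fr s]$. The subspace $\fr s\cap\fr e$ has codimension at most one in $\fr s$, so the Jacobi identity gives
$$
\fr p=[\fr s\cap\fr e,\fr s]\subset[\fr a,\fr p].
$$
By nilpotency, $\fr p=0$, that is, $S$ is central. As $S/(S\cap E)$ is cyclic, all $\langle s,s'\rangle$ are roots of unity. This contradicts (b).

(ii) Let $\fr s_1,\fr s_2\subset\fr a$ be the projections of $\fr s$. Put $\fr p_i=[\fr a,\fr s_i]$ and $\fr p=\fr p_1+\fr p_2$. By~(a), we have
$$
[\fr s,\fr s]=[\fr a\oplus\fr a,\fr s]=\fr p_1\oplus\fr p_2.
$$
Thus the difference of the two projections maps $[\fr s,\fr s]$ onto $\fr p$. For $(a_1,a_2)$ and $(b_1,b_2)$ in $\fr s$, we have
$$
[a_1,b_1]-[a_2,b_2]=[a_1-a_2,b_1]+[a_2,b_1-b_2]\in[\fr e,\fr s_1+\fr s_2]\subset[\fr a,\fr p].
$$
Hence $\fr p=0$ and $S$ is central. The pairing of elements $(s_1,s_2)$ and $(t_1,t_2)$ of $S$ is $\langle s_1,t_1\rangle^{-1}\langle s_2,t_2\rangle$. It is a root of unity, because $s_1E=s_2E$ and $t_1E=t_2E$. This again contradicts (b).
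\end{proof}

\subsection{The Bernstein inequality}

\begin{proposition}\label{prop:bern}
Let $M$ be a simple impervious module over a non-degenerate twisted group algebra $A$ of $\Gamma$. Then $2j(M)\leqslant b$, where $b=h(\Gamma)-h([\Gamma,\Gamma])$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:product} with $M_1=M_2=M$, and let $N$ be as in Corollary~\ref{cor:free}(ii). That corollary, applied to $A^{\op}$, shows that $T'$ is torsion-free over $B_N$. Hence $\Ext_B^{2j(M)}(T,B)$ remains non-zero after localization at $B_N\smallsetminus\{0\}$. Localization commutes with $\Ext$, and the localized ring $F_N*\ZZ^b$ has global dimension at most $b$.
\end{proof}

\begin{lemma}\label{lem:rank}
In Lemma~\ref{lem:product}, suppose that the groups $\Gamma_i$ are abelian and the algebras $A_i$ are non-degenerate. Put $d_i=\GK M_i$. Let $J\subset\Gamma_1\times\Gamma_2$ be such that $B_J$ is commutative. Then $T$ is torsion-free over $B_J$, and $\rk_JT$ is finite if and only if $h(J)=d_1+d_2$.
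\end{lemma}
\begin{proof}
Both $T$ and $T'$ are torsion-free by Corollary~\ref{cor:free}(iii). By (F4) and (F5), the growth function of $T$ is $O(n^{d_1+d_2})$. On the other hand, $s$ vectors independent over $B_J$ give a lower bound $csn^{h(J)}$ for large $n$, with $c>0$ independent of $s$. Thus the rank is finite if $h(J)=d_1+d_2$.

Conversely, suppose that $\overline T=F_J\otimes_{B_J} T$ is finite-dimensional. Put $Q=(\Gamma_1\times\Gamma_2)/J$ and $\overline B=F_J*Q$. Then
$$
\Ext^i_{\overline B}(\overline T,\overline B)=H^i\big(Q,\Hom_{F_J}(\overline T,\overline B)\big).
$$
The coefficient module is induced from the trivial subgroup of $Q$, so this group vanishes for $i\ne h(Q)$. For $i=j_1+j_2$, it contains $T'$. Hence $h(Q)=j_1+j_2$, which by (F5) means that $h(J)=d_1+d_2$.
\end{proof}

\section{Homology of subgroups}\label{sec:hom}

In this section, $B$ is a twisted group algebra of $\Lambda$ over $\CC$, unless stated otherwise.

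\subsection{Modules of finite rank}

\begin{proposition}\label{prop:local}
Let $\Lambda$ be abelian, $B$ non-degenerate, and $R=B_J$ commutative. Let $T$ be a simple $B$-module that is torsion-free of finite rank over $R$. Then $T_{\fr m}$ is finitely generated over $R_{\fr m}$ for every maximal ideal $\fr m\subset R$.
\end{proposition}
\begin{proof}
The ring $R$ is a Laurent polynomial ring, on which $\Lambda$ acts by conjugation. Let $L$ be the $R$-span of a basis of $F_J\otimes_RT$. Below, $\fr q$ runs over the primes of height one in $R$. For $g\in\Lambda$, consider the $R_{\fr q}$-lattice $L(g,\fr q)=(gL)_{\fr q}$. We have
\begin{equation}\label{eq:equiv}
g'L(g,\fr q)=L(g'g,g'\fr q).
\end{equation}
For a fixed $e\in\Lambda$, the lattices $L(e,\fr q)$ and $L_{\fr q}$ differ only for $\fr q$ in a finite set $\Sigma_e$. Consequently, $L(ge,\fr q)=L(g,\fr q)$ unless $g^{-1}\fr q\in\Sigma_e$.

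By Lemma~\ref{lem:ideal}, the stabilizer $\Lambda_{\fr q}$ has infinite index. Let $\varphi\colon\Lambda\to\ZZ^k$ be the projection onto $\Lambda/\Lambda_{\fr q}$ modulo torsion, so that $k\geqslant1$. Let $e$ run over a basis adapted to a splitting $\Lambda\simeq\ZZ^k\times\ker\varphi$. The preceding equality shows that, for large $|\varphi(g)|$, the lattice $L(g,\fr q)$ is constant if $k\geqslant2$ and depends only on the sign of $\varphi(g)$ if $k=1$. Let $L^\infty(\fr q)$ be the sum of these one or two limiting lattices. By~\eqref{eq:equiv}, we have $gL^\infty(\fr q)=L^\infty(g\fr q)$.

Let us compare $L^\infty(\fr q)$ with $L_{\fr q}$. Fix a finite symmetric generating set of $\Lambda$. If the orbit of $\fr q$ misses the sets $\Sigma_e$ for all generators $e$, then $L^\infty(\fr q)=L_{\fr q}$. This leaves finitely many orbits. In each of them, the equality $L_{g\fr q}=gL(g^{-1},\fr q)$ shows that $L_{\fr q'}\subset L^\infty(\fr q')$ for all but finitely many members $\fr q'$, with equality if $k\geqslant2$.

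It follows that every vector of $T$ lies in $L^\infty(\fr q)$ for all but finitely many $\fr q$. After multiplication by a non-zero element of $R$, it lies in all of them. Hence the submodule $T\cap\bigcap_{\fr q}L^\infty(\fr q)$ is non-zero, so it equals $T$.

Next, an orbit with $k=1$ has only finitely many members contained in $\fr m$. Indeed, it is a finite union of sets $\{t^n\fr q\mid n\in\ZZ\}$, where $\varphi(t)=1$. If $\fr q=(f)$, then the values of $t^nft^{-n}$ at $\fr m$ form a linear recurrence sequence. If it has infinitely many zeros, then by the Skolem--Mahler--Lech theorem~\cite{Lech} it vanishes on a progression $a+m\ZZ$ with $m>0$. The sum of the corresponding primes is then a non-zero proper ideal stable under $\Lambda_{\fr q}$ and $t^m$. This contradicts Lemma~\ref{lem:ideal}.

Thus $L^\infty(\fr q)=L_{\fr q}$ for all but finitely many $\fr q\subset\fr m$. So there is a non-zero $f\in R$ such that $fT\subset\bigcap_{\fr q\subset\fr m}L_{\fr q}=L_{\fr m}$, which proves the proposition.
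\end{proof}

\subsection{Generic freeness and reduction modulo $p$}

The first lemma is Hall's generic freeness argument~\cite{Hall}. It is valid over any field.

\begin{lemma}\label{lem:hall}
Let $N\subset\Lambda$ be an isolated normal subgroup, and let $T$ be a finitely generated $B$-module. Then there are a non-zero $f\in B_N$ and a continuous well-ordered ascending filtration of $T$ by $B_N$-submodules with the following property. Each factor is either $B_N$, or $B_N/\fr i$ for a left ideal $\fr i$ containing a $\Lambda$-conjugate of $f$.
\end{lemma}
\begin{proof}
First suppose that $\Lambda/N$ is infinite cyclic, and let $t$ be a monomial over a generator. Take a finitely generated $B_N$-submodule $V_0$ that generates $T$. Put $V_n=\sum_{i=0}^nt^iV_0$ and $V_+=\bigcup_nV_n$. Consider the filtration
$$
0\subset V_0\subset V_1\subset\dots\subset V_+\subset t^{-1}V_+\subset t^{-2}V_+\subset\cdots.
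$$
The factor $V_n/V_{n-1}$ is conjugate to the quotient of $V_0$ by $V_0\cap t^{-n}V_{n-1}$. These submodules increase with $n$, so they stabilize. The later factors are conjugate to $V_+/tV_+$, which is a quotient of $V_0$. Thus all factors are conjugates of finitely many finitely generated $B_N$-modules.

The same holds in general, by induction along a series from $N$ to $\Lambda$ with infinite cyclic quotients. After refinement, the factors are conjugates of finitely many modules $B_N/\fr i$. Since $B_N$ is an Ore domain, the non-zero ideals among these have a common element $f\ne0$.
\end{proof}

\begin{lemma}\label{lem:modp}
Let $\overline B$ be a twisted group algebra of $\Lambda$ over $\FF_p$. Every non-zero $f\in\overline B$ acts bijectively on some non-zero finite $\overline B$-module.
\end{lemma}
\begin{proof}
It suffices to find a finite-dimensional module over $\overline\FF_p$, since such a module is defined over a finite field. The group $\wt\Lambda$ is finitely generated and nilpotent. Choose a central series $1=\Lambda_0\subset\dots\subset\Lambda_r=\Lambda$ with infinite cyclic factors.

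Let $V$ be a finite-dimensional $\overline B_{\Lambda_i}$-module over $\overline\FF_p$ whose isomorphism class is $\Lambda$-invariant. Then a positive multiple of $V$ extends to $\overline B$. Indeed, $\wt\Lambda_i$ acts through a finite group. By (F1), it acts through its image in a finite quotient of $\wt\Lambda$, and we induce from this image.

Now use induction on $i$ such that $f\in\overline B_{\Lambda_i}$. For $i=0$, apply the above to the one-dimensional module. For $i>0$, write $f=\sum_{n\leqslant b}f_nt^n$, where $f_n\in\overline B_{\Lambda_{i-1}}$ and $f_b\ne0$. Take a $\overline B$-module on which $f_b$ is invertible. Restrict it to $\Lambda_i$ and twist it by the character $t\mapsto\lambda$ of $\Lambda_i/\Lambda_{i-1}$. The resulting class is $\Lambda$-invariant, because the series is central. The determinant of $f$ is a Laurent polynomial in $\lambda$ with top coefficient $\det(f_bt^b)\ne0$. Choose $\lambda$ that is not a root of it, and extend a multiple of the twisted module.
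\end{proof}

\subsection{A lower bound for homology}

\begin{theorem}\label{thm:padic}
Let $N\subset\Lambda$ be an isolated normal subgroup. Let $I$ be a finitely generated nilpotent group with a homomorphism $\iota\colon I\to\wt N$ such that $\iota(I)\cap\CC^*$ is finite. Let $P$ be a bounded complex of finitely generated projective $B$-modules, and put $T=H^j(P)$. Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] $\rk_NT=\infty$;
\item[(b)] $\rk_NT>0$, and the commutator of some two elements of $\wt N$ is a scalar of infinite order.
\end{itemize}
Then $H^j(\CC\otimes^L_{\CC[I']}P)$ is infinite-dimensional for all sufficiently small subgroups $I'\subset I$ of finite index.
\end{theorem}
\begin{proof}
\emph{Step 1: change of the field.} Let $\Lambda^+\subset\wt\Lambda$ be a finitely generated subgroup that contains $\iota(I)$ and maps onto $\Lambda$. It is nilpotent, so $C=\Lambda^+\cap\CC^*$ is finitely generated. The algebra $B$ and the complex $P$ are defined over a finitely generated subfield of $\CC$ that contains $C$. By Cassels' theorem~\cite{Cas}, a finitely generated field of characteristic zero embeds into some $\QQ_p$ in such a way that given finitely many non-zero elements become units. The hypotheses and the conclusion are invariant under field extension. Hence we may replace $\CC$ by $\QQ_p$ and assume that $C\subset\ZZ_p^*$.

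Let $B^\circ$ be the $\ZZ_p$-span of $\Lambda^+$, and put $\overline B=B^\circ/pB^\circ$. Choose one element $f$ as in Lemma~\ref{lem:hall} for all cohomology modules of $P$. Rescale it so that $f\in B_N^\circ\smallsetminus pB_N^\circ$. By Lemma~\ref{lem:modp} applied to $\overline B^{\op}$, the element $f$ acts bijectively on a non-zero finite right $\overline B$-module, and hence so do its conjugates. Let $W$ be a simple $\overline B_N$-submodule of this module. All $\Lambda$-conjugates of $f$ act bijectively on $W$.

\smallskip
\emph{Step 2: a module of continuous functions.} Let $N^+$ be the preimage of $N$ in $\Lambda^+$. Its profinite completion is a product $N_p\times N_{p'}$ of a pro-$p$ group and a group of order prime to $p$. By (F1), the inclusion $C\subset\ZZ_p^*$ extends to a continuous character $\omega$ of the closure $C_p\times C_{p'}$ of $C$.

The group $N_p$ acts trivially on the simple module $W$. The group $N_{p'}$ acts through a finite quotient of order prime to $p$, so $W$ lifts to a representation $W^\circ$ of this quotient on a free $\ZZ_p$-module. An element $c\in C_{p'}$ acts on $W^\circ$ by $\omega(c)$. Indeed, the operator $\omega(c)^{-1}c$ has order prime to $p$ and is trivial modulo $p$.

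Let $Y^\circ$ be the space of continuous maps $\phi\colon N_p\to W^\circ$ such that $\phi(cx)=\omega(c)\phi(x)$ for $c\in C_p$. Define a right action by
$$
\big(\phi\cdot(a,b)\big)(x)=\phi(ax)b,\qquad (a,b)\in N_p\times N_{p'}.
$$
Each $c\in C$ acts by the scalar $c$, so $Y^\circ$ is a right $B_N^\circ$-module. It is $p$-adically complete and has no $p$-torsion. The quotient $Y^\circ/pY^\circ$ embeds into the space of locally constant maps $N_p\to W$. Hence it is a union of finite submodules all of whose composition factors are $W$. Put $Y=Y^\circ[1/p]$.

We claim that some non-zero $y\in Y$ is fixed by a subgroup of finite index in $I$. Choose a subgroup $I_1$ of finite index such that $\iota(I_1)\cap C=1$ and the image of $I_1$ in $N_{p'}$ acts trivially on $W^\circ$. By (F1), the character $1\times\omega$ of $\iota(I_1)\times C$ extends continuously to the closure of this group. Let $U\subset N_p$ be the pro-$p$ part of the closure. The map $N_p\to U\backslash N_p$ has a continuous section. So there is a non-zero continuous map $y\colon N_p\to W^\circ$ that transforms by $1\times\omega$ under left translations by $U$. It lies in $Y^\circ$ and is fixed by $I_1$.

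\smallskip
\emph{Step 3: vanishing on torsion factors.} Let $\fr i\subset B_N$ be a left ideal containing a conjugate of $f$. We claim that
\begin{equation}\label{eq:tor}
\Tor_i^{B_N}(Y,B_N/\fr i)=0\quad\text{for all }i\geqslant0.
\end{equation}
Put $V=B_N^\circ/(\fr i\cap B_N^\circ)$ and $\overline V=V/pV$. By the choice of $W$, we have $W\otimes_{\overline B_N}\overline V=0$. The group $N$ acts diagonally on $W\otimes_{\FF_p}\overline V$, this module is finitely generated, and
$$
\Tor_i^{\overline B_N}(W,\overline V)=H_i(N,W\otimes_{\FF_p}\overline V).
$$
These groups vanish by (F2). Passing to extensions and unions, we get the same vanishing with $Y^\circ/pY^\circ$ in place of $W$.

Let $L$ be a resolution of $V$ by finitely generated free $B_N^\circ$-modules. Since $V$ has no $p$-torsion, $L/pL$ resolves $\overline V$. Thus the complex $Y^\circ\otimes_{B_N^\circ}L$ is acyclic modulo $p$. Its terms are $p$-adically complete and have no $p$-torsion, so it is acyclic by successive approximation. Inverting $p$ gives~\eqref{eq:tor}.

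\smallskip
\emph{Step 4: conclusion.} Use the filtrations from Lemma~\ref{lem:hall}. By~\eqref{eq:tor} and transfinite induction, the higher $\Tor$ groups of $Y$ vanish on each cohomology module of $P$ and on its quotients by the terms of the filtration. Hence
$$
H^j(Y\otimes_{B_N}P)=Y\otimes_{B_N}T,
$$
and this space has a filtration with one factor $Y$ for each free factor of $T$.

Let $I'\subset I_1$. The map $P\to Y\otimes_{B_N}P$, $v\mapsto y\otimes v$, is $I'$-invariant. So the induced map $T\to Y\otimes_{B_N}T$ factors through $H^j(\QQ_p\otimes^L_{\QQ_p[I']}P)$. Each free factor of $T$ contributes a copy of $yB_N$ to its image, and there are $\rk_NT$ free factors. Therefore
$$
\dim H^j(\QQ_p\otimes^L_{\QQ_p[I']}P)\geqslant\rk_NT\cdot\dim(yB_N).
$$
In case (a), the first factor is infinite. In case (b), the second one is infinite: taking determinants shows that $B_N$ has no non-zero finite-dimensional modules.
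\end{proof}

\section{Main results}\label{sec:main}

\subsection{Self-extensions of induced representations}

Let $(D,\rho)$ be a cuspidal pair and put $\pi=\ind_D^G\rho$. In this subsection, $\pi$ need not be irreducible. Put $m=h(Z)$, $j=j(M)$, and $M^*=\RHom_A(M,A)$.

The group $Z$ satisfies Poincar\'e duality of dimension $m$ over $\CC$. By nilpotency, $D$ fixes its fundamental class. Hence there is an isomorphism of complexes of bimodules
$$
\RHom_D(A,\CC[D])=\RHom_Z(\chi,\CC[D])\simeq A[-m].
$$
By adjunction, $\RHom_D(\rho,\CC[D])\simeq M^*[-m]$. Since induction preserves the grade, we obtain
\begin{equation}\label{eq:delta}
j(\pi)=m+j,\qquad\delta(\rho)=h(\Gamma)-j,\qquad\delta(\pi)=h(G)-h(D)+\delta(\rho).
\end{equation}

For $g\in G$, let $\Gamma^g$, $A^g$, and $M^g$ be the data attached to the conjugate pair $(D^g,\rho^g)$. Put
$$
B_g=A^{\op}\otimes A^g,\qquad P_g=M^*\otimes M^g,\qquad T_g=H^j(P_g)=M^\vee\otimes M^g.
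$$
We represent $P_g$ by a bounded complex of finitely generated projective $B_g$-modules. The group $I_g=D\cap D^g$ acts on $P_g$ through the homomorphism $\iota_g(x)=x^{-1}\otimes x$ to the monomials of $B_g$. The element $\iota_g(x)$ is a scalar exactly when $x\in Z\cap Z^g$, and then it equals $\chi^g(x)/\chi(x)$. Thus $g$ is resonant if and only if $\iota_g(I_g)\cap\CC^*$ is finite. Let
$$
J_g\simeq(D\cap D^g)/(Z\cap Z^g)
$$
be the image of $I_g$ in $\Gamma\times\Gamma^g$.

\begin{proposition}\label{prop:ext}
For a normal subgroup $G'\subset G$ of finite index, we have
$$
\Ext^{m+i}_{G'}(\pi,\pi)\simeq\bigoplus_{DgD\ \mathrm{resonant}}H^i\big(\CC\otimes^L_{\CC[I_g\cap G']}P_g\big)^{\oplus[G:I_gG']}.
$$
If $D$ is the only resonant double coset, then $\Ext^*_G(\pi,\pi)\simeq\Ext^*_D(\rho,\rho)$ and $\pi$ is irreducible.
\end{proposition}
\begin{proof}
The ring $\CC[D]$ is Noetherian and has finite global dimension. Hence Shapiro's lemma gives
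$$
\RHom_{G'}(\pi,\pi)\simeq\RHom_D(\rho,\pi\otimes\CC[G/G'])\simeq M^*[-m]\otimes^L_{\CC[D]}(\pi\otimes\CC[G/G']).
$$
Substitute Mackey's decomposition $\pi|_D=\bigoplus_{DgD}\ind_{I_g}^D\rho^g$, and decompose $G/G'$ into $I_g$-orbits. This gives the formula with the sum over all double cosets. If $g$ is not resonant, then the normal subgroup $Z\cap Z^g\cap G'$ of $I_g\cap G'$ acts on $P_g$ by a non-trivial character. The corresponding summand vanishes by (F2). For the last assertion, take $G'=G$ and use (F3).
\end{proof}

\subsection{Proof of Theorem A}

We keep the above notation. Restriction of $\Ext$ groups to a subgroup of finite index is injective. So it is enough to consider sufficiently small normal subgroups $G'$ of finite index. By (F1), for a fixed $g$ the groups $I_g\cap G'$ are cofinal among the subgroups of finite index in $I_g$.

\medskip
\emph{Step 1. If $\pi$ is Ext-finite, then $\Gamma$ is abelian.}

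Suppose that $\Gamma$ is not abelian. Take $g=1$, so that $J_1$ is the diagonal, and let $N$ be as in Corollary~\ref{cor:free}(ii). By Lemma~\ref{lem:product} and that corollary, $\rk_NT_1>0$. Choose a central element $z\ne1$ of $\Gamma$ that lies in $[\Gamma,\Gamma]$. By non-degeneracy, $\langle\gamma,z\rangle$ has infinite order for some $\gamma\in\Gamma$. The elements $(\gamma,\gamma)$ and $(1,z)$ lie in $N$, and the commutator of their lifts is $\langle\gamma,z\rangle$. By Theorem~\ref{thm:padic}(b) and Proposition~\ref{prop:ext}, the space $\Ext^{m+j}_{G'}(\pi,\pi)$ is infinite-dimensional for small $G'$.

\medskip
From now on, $\Gamma$ is abelian and $d=\GK M$.

\medskip
\emph{Step 2. If $\pi$ is Ext-finite, then $h(J_g)=2d=h(\Gamma)$ for all resonant $g$.}

Let $g$ be resonant. A subgroup of finite index in $\iota_g(I_g)$ meets $\CC^*$ trivially. Hence some subgroup of finite index in $J_g$ spans a commutative subalgebra of $B_g$. Let $N$ be the isolator of $J_g$. If $h(J_g)\ne2d$, then $\rk_NT_g=\infty$ by Lemma~\ref{lem:rank}. By Theorem~\ref{thm:padic}(a), the space $\Ext^{m+j}_{G'}(\pi,\pi)$ is then infinite-dimensional for small $G'$. Thus $h(J_g)=2d$. Taking $g=1$, we get $2d=h(\Gamma)$.

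\medskip
It remains to prove the following. Assuming that $h(J_g)=2d=h(\Gamma)$ for all resonant $g$, the representation $\pi$ is Ext-finite if and only if the number of resonant double cosets is finite.

\medskip
\emph{Step 3. We have $P_g\simeq T_g[-j]$, and the module $T_g$ is simple.}

By (F5), we have $j=d$. If $A_J$ is commutative, then $M$ is torsion-free over $A_J$ by Corollary~\ref{cor:free}(iii), so $h(J)\leqslant d$. By (F5) again, $A$ has global dimension at most $d$. Hence for every finitely generated left or right module $V$ with $\GK V\leqslant d$, the groups $\Ext^i_A(V,A)$ vanish for $i\ne d$. The functor $\Ext_A^d(-,A)$ is therefore an exact duality between such left and right modules. In particular, $M^*\simeq M^\vee[-j]$ and $M^\vee$ is simple. Since $\End(M^g)=\CC$, the external tensor product $T_g$ is simple too.

\medskip
\emph{Step 4. Each resonant double coset contributes a non-zero finite-dimensional space.}

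The group $\chi(Z)$ is finitely generated. So we may take $G'$ so small that $\chi(Z\cap G')$ is torsion-free. This choice does not depend on $g$. Let $g$ be resonant, and put
$$
I'=I_g\cap G',\qquad I'_0=Z\cap Z^g\cap G'.
$$
Since $G'$ is normal, the character $\chi^g/\chi$ maps $I_0'$ into $\chi(Z\cap G')$. Having finite order, it is trivial on $I'_0$. Thus $\iota_g$ identifies $R=\CC[I'/I_0']$ with the commutative subalgebra of $B_g$ attached to a subgroup of finite index in $J_g$. Let $\fr m\subset R$ be the augmentation ideal.

By Lemma~\ref{lem:rank}, the module $T_g$ is torsion-free of finite rank over $R$. By Step~3 and Proposition~\ref{prop:local}, its localization at $\fr m$ is a non-zero finitely generated $R_{\fr m}$-module. Nakayama's lemma gives
$$
H_0(I',T_g)=T_g/\fr mT_g\ne0.
$$
Moreover, $\Tor^R_*(\CC,T_g)$ is finite-dimensional. Consider the spectral sequence
$$
H_a\big(I'/I_0',\,H_b(I_0',\CC)\otimes T_g\big)\Longrightarrow H_{a+b}(I',T_g).
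$$
The space $H_*(I_0',\CC)$ is finite-dimensional, and $I'$ acts on it unipotently because $I'$ is nilpotent. Hence $H_*(I',T_g)$ is finite-dimensional.

By Proposition~\ref{prop:ext}, the space $\Ext^*_{G'}(\pi,\pi)$ is finite-dimensional exactly when there are finitely many resonant double cosets. This proves Theorem~A.\qed

\medskip
All the infinite-dimensional spaces in this proof were found in degree $m+j=j(\pi)$. So Ext-finiteness can be tested in this single degree.

\subsection{Weights of irreducible representations}

\begin{proof}[Proof of Theorem B]
Let $x\in D\smallsetminus Z$ and $\lambda\in\CC$. Then $x-\lambda$ is a non-zero element of the subalgebra of $A$ attached to a cyclic subgroup of $\Gamma$. It acts injectively by Corollary~\ref{cor:free}(i). The inequality follows from Proposition~\ref{prop:bern} and~\eqref{eq:delta}.
\end{proof}

\begin{corollary}\label{cor:weights}
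Let $\pi=\ind_D^G\rho$ for a cuspidal pair $(D,\rho)$, and let $\psi$ be a character of a subgroup $H\subset G$. Then $\Hom_H(\psi,\pi)$ is a direct sum of copies of the space of $\rho$. There is one copy for each double coset $HgD$ such that $H\cap D^g$ has finite index in $H$, lies in $Z^g$, and satisfies $\psi|_{H\cap D^g}=\chi^g|_{H\cap D^g}$.
\end{corollary}
\begin{proof}
Apply Mackey's formula. A module induced from a subgroup of infinite index in $H$ contains no $H$-stable line, since its vectors have finite support. Each remaining double coset contributes $\Hom_{H\cap D^g}(\psi,\rho^g)$. By Theorem~B, this vanishes unless $H\cap D^g\subset Z^g$.
\end{proof}

If $\pi$ has finite weight, then $\rho$ is finite-dimensional by Corollary~\ref{cor:weights}. Every element of $D$ then has an eigenvector, so $D=Z$ and $\pi$ is monomial. This recovers the main theorem of~\cite{BeGo} over $\CC$.

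\subsection{Proof of Theorem C}

For $f\in\fr g^*$, let $\fr g_f$ be the kernel of the form $f([\cdot,\cdot])$, and let $\perp$ denote orthogonality with respect to this form. The orbit of $f$ has dimension $2n_f=h(G)-\dim\fr g_f$. Given a cuspidal pair, let $\fr d$ and $\fr z$ be the Lie algebras of $D$ and $Z$. Say that $f$ is \emph{attached} to the pair if $f(\log x)=\nu(\chi(x))$ for all $x\in Z$, where $\nu\colon\CC^*\to\QQ$ is some homomorphism. Such $f$ exists for every $\nu$. Since $\chi$ is $D$-invariant, we have $\fr z\subset\fr d^\perp$.

\begin{lemma}\label{lem:puk}
If $\fr z=\fr d^\perp$ for an attached functional $f$, then all resonant elements lie in $G\cap\exp\fr d$, and condition {\rm(ii)} of Theorem~A holds.
\end{lemma}
\begin{proof}
We use the standard argument for the Pukanszky condition. Let $\Omega\subset\fr g^*$ be the affine space of functionals that agree with $f$ on $\fr z$. It is stable under $\exp\fr d$. Since $\fr g_f\subset\fr z\subset\fr d$, the orbit of $f$ under $\exp\fr d$ has dimension
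$$
\dim\fr d-\dim\fr g_f=\dim\fr g-\dim\fr z=\dim\Omega.
$$
Orbits of unipotent groups on affine varieties are closed, and unipotent groups over $\QQ$ have trivial first Galois cohomology. Hence $\exp\fr d$ is transitive on the rational points of $\Omega$.

If $g$ is resonant, then $f$ and $gf$ agree on $\fr z\cap\operatorname{Ad}(g)\fr z$, so $\Omega$ meets $g\Omega$. Thus $af=ga'f$ for some $a,a'\in\exp\fr d$. The stabilizer $\exp\fr g_f$ lies in $\exp\fr d$, whence $g\in\exp\fr d$. Finally, $D$ has finite index in $G\cap\exp\fr d$, and the latter group normalizes $\fr d$ and $\fr z$. This gives condition (ii).
\end{proof}

Let $w$ generate the center of $G$. Let $\pi=\ind_D^G\rho$ be faithful and irreducible, where $(D,\rho)$ is cuspidal. Then $w$ acts by a scalar $q$ of infinite order, so $w\in Z$. Choose $\nu$ with $\nu(q)=1$ and a corresponding attached functional $f$. It is non-zero on the center. The inclusion $\fr z\subset\fr d^\perp$ gives
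$$
\dim\fr d+\dim\fr z\leqslant\dim\fr d+\dim\fr d^\perp\leqslant h(G)+\dim\fr g_f=2h(G)-2n_f.
$$
Combining this with~\eqref{eq:delta} and Theorem~B, we obtain
$$
\delta(\pi)\geqslant h(G)-\frac{\dim\fr d+\dim\fr z}2+\frac{h([\Gamma,\Gamma])}2\geqslant n_f\geqslant n.
$$
Suppose that $\delta(\pi)=n$. Then all these inequalities are equalities. Thus $\Gamma$ is abelian, $\GK M=\delta(\rho)=h(\Gamma)/2$, $n_f=n$, and $\fr z=\fr d^\perp$. By Lemma~\ref{lem:puk} and Theorem~A, the representation $\pi$ is Ext-finite.

It remains to attain the bound. Take $f$ with $n_f=n$ and $f(\log w)=1$. Take a polarization $\fr d$ at $f$, that is, a subalgebra with $\fr d=\fr d^\perp$~\cite[\S~1.12]{Dix}. Put $D=G\cap\exp\fr d$ and $\chi(x)=e^{\tau f(\log x)}$, where $e^\tau$ is not a root of unity. Then $(D,\chi)$ is a cuspidal pair with attached functional $f$. By Lemma~\ref{lem:puk} and Proposition~\ref{prop:ext}, the representation $\ind_D^G\chi$ is irreducible. It is faithful on the center, hence faithful. Its functional dimension is $h(G)-\dim\fr d=n$.\qed

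\subsection{Examples}

Let $q\in\CC^*$ have infinite order.

\begin{example}
Let $G$ be the integral Heisenberg group of Hirsch length $2n+1$. Its irreducible representations on which $w$ acts by $q$ are the simple systems of $q$-difference equations in $n$ variables. Such a representation is Ext-finite \emph{if and only if} it is holonomic, that is, $\delta(\pi)=n$. One direction is contained in Theorem~C. For the other, note that $D$ and $Z$ are normal and the resonant elements form the centralizer of $Z$. So condition (ii) gives $h(D)+h(Z)=2n+2$. Then condition (i) and~\eqref{eq:delta} give $\delta(\pi)=n$.
\end{example}

\begin{example}\label{ex:three}
Let $G$ be the semidirect product of the free abelian group with basis $y,z,w$ and the infinite cyclic group generated by $x$, where
$$
xyx^{-1}=yz,\qquad xzx^{-1}=zw,\qquad xwx^{-1}=w.
$$
Each condition of Theorem~A can fail for this group while the other one holds.

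Put $A=\CC[G]/(w-q)$. Let $M$ be a simple quotient of the non-zero module $A/A(x-1-y)$, and let $v\in M$ be the image of $1$. Suppose that $M$ is induced from the kernel of a surjection $\varphi\colon G\to\ZZ$, so that $M$ is graded. The numbers $\varphi(x),0,\varphi(y)$ are not all equal, so their maximum or their minimum is attained only once. The corresponding extreme component of $(x-1-y)v$ is then non-zero, a contradiction. Also, no non-trivial power of $z$ acts by a scalar, so $Z$ is generated by $w$. Thus $(G,M)$ is a cuspidal pair with non-abelian $\Gamma$, and condition (i) fails. Since $w$ acts by $q$, this representation is not induced from any subquotient of class at most two.

Now let $D$ be generated by $x$ and $w$, and let $\chi$ be a character of $D$ with $\chi(w)=q$. The intersection $D\cap D^g$ has finite index in $D$ only for $g\in Dz^k$, and $z^k$ moves $\chi$ if $k\ne0$. So $\ind_D^G\chi$ is irreducible by (F3). For $g=y^k$ with $k\ne0$, the group $D\cap D^g$ is the center. These elements give infinitely many resonant double cosets. Thus a monomial irreducible representation need not be Ext-finite.
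\end{example}

\begin{example}
Let $G$ be the group of upper unitriangular integer matrices of order four, and let $D$ consist of those with $(3,4)$-entry zero. Deleting the third row and column maps $D$ onto the Heisenberg group. Let $\rho$ be the pull-back of a simple module over this Heisenberg group on which the central generator acts by $q$ and which has a non-zero vector killed by $x-1-y$. As in Example~\ref{ex:three}, the pair $(D,\rho)$ is cuspidal. Here $\Gamma\simeq\ZZ^2$ and $\rho$ is holonomic. If $g$ has $(3,4)$-entry $k$, then $\chi^g/\chi$ takes the value $q^{\pm k}$ on the elementary matrix in position $(1,3)$. Hence $D$ is the only resonant double coset. The representation $\ind_D^G\rho$ is therefore irreducible and Ext-finite. By Corollary~\ref{cor:weights}, it does not have finite weight.
\end{example}

\begin{thebibliography}{99}

\bibitem{ASZ} K.~Ajitabh, S.\,P.~Smith, J.\,J.~Zhang, {\it Injective resolutions of some regular rings}, J. Pure Appl. Algebra, {\bf 140} (1999), 1--21.

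\bibitem{AP} S.\,A.~Arnal, A.\,N.~Parshin, {\it On irreducible representations of discrete Heisenberg groups}, Math. Notes, {\bf 92} (2012), 295--301.

\bibitem{Bel} I.~Beloshapka, {\it Irreducible representations of the group of unipotent matrices of order $4$ over integers}, arXiv:1801.00312.

\bibitem{BeGo} I.~Beloshapka, S.~Gorchinskiy, {\it Irreducible representations of finitely generated nilpotent groups}, Sb. Math., {\bf 207} (2016), 41--64; arXiv:1508.06808.

\bibitem{Br1} C.\,J.\,B.~Brookes, {\it Modules over polycyclic groups}, Proc. London Math. Soc. (3), {\bf 57} (1988), 88--108.

\bibitem{Br2} C.\,J.\,B.~Brookes, {\it Crossed products and finitely presented groups}, J. Group Theory, {\bf 3} (2000), 433--444.

\bibitem{BB} C.\,J.\,B.~Brookes, K.\,A.~Brown, {\it Injective modules, induction maps and endomorphism rings}, Proc. London Math. Soc. (3), {\bf 67} (1993), 127--158.

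\bibitem{BrGr1} C.\,J.\,B.~Brookes, J.\,R.\,J.~Groves, {\it Modules over nilpotent group rings}, J. London Math. Soc. (2), {\bf 52} (1995), 467--481.

\bibitem{BrGr2} C.\,J.\,B.~Brookes, J.\,R.\,J.~Groves, {\it Representations of the quantum torus and applications to finitely presented groups}, arXiv:0711.2466.

\bibitem{Cas} J.\,W.\,S.~Cassels, {\it An embedding theorem for fields}, Bull. Austral. Math. Soc., {\bf 14} (1976), 193--198.

\bibitem{Dix} J.~Dixmier, {\it Enveloping algebras}, Graduate Studies in Mathematics, {\bf 11}, Amer. Math. Soc. (1996).

\bibitem{Dw} W.\,G.~Dwyer, {\it Vanishing homology over nilpotent groups}, Proc. Amer. Math. Soc., {\bf 49} (1975), 8--12.

\bibitem{Ek} E.\,K.~Ekstr\"om, {\it The Auslander condition on graded and filtered Noetherian rings}, Lecture Notes in Math., {\bf 1404}, Springer (1989), 220--245.

\bibitem{FH} S.~Friedl, S.~Harvey, {\it Non-commutative multivariable Reidemeister torsion and the Thurston norm}, Algebr. Geom. Topol., {\bf 7} (2007), 755--777.

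\bibitem{GL} J.~G\'omez-Torrecillas, F.\,J.~Lobillo, {\it Auslander-regular and Cohen--Macaulay quantum groups}, Algebr. Represent. Theory, {\bf 7} (2004), 35--42.

\bibitem{Hall} P.~Hall, {\it On the finiteness of certain soluble groups}, Proc. London Math. Soc. (3), {\bf 9} (1959), 595--622.

\bibitem{Lech} C.~Lech, {\it A note on recurring series}, Ark. Mat., {\bf 2} (1953), 417--421.

\bibitem{MP} J.\,C.~McConnell, J.\,J.~Pettit, {\it Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. (2), {\bf 38} (1988), 47--55.

\bibitem{NS} E.\,K.~Narayanan, P.~Singla, {\it On monomial representations of finitely generated nilpotent groups}, arXiv:1608.01256.

\bibitem{Par} A.\,N.~Parshin, {\it On holomorphic representations of discrete Heisenberg groups}, Funct. Anal. Appl., {\bf 44} (2010), 156--159.

\bibitem{ParICM} A.\,N.~Parshin, {\it Representations of higher adelic groups and arithmetic}, Proceedings of the International Congress of Mathematicians, {\bf I} (2010), 362--392; arXiv:1012.0486.

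\bibitem{Pass} D.\,S.~Passman, {\it Infinite crossed products}, Academic Press (1989).

\bibitem{Rob} D.\,J.\,S.~Robinson, {\it The vanishing of certain homology and cohomology groups}, J. Pure Appl. Algebra, {\bf 7} (1976), 145--167.

\bibitem{Sab} C.~Sabbah, {\it Syst\`emes holonomes d'\'equations aux $q$-diff\'erences}, in: $D$-modules and microlocal geometry (Lisbon, 1990), de Gruyter (1993), 125--147.

\bibitem{Seg} D.~Segal, {\it Irreducible representations of finitely generated nilpotent groups}, Math. Proc. Cambridge Philos. Soc., {\bf 81} (1977), 201--208.

\bibitem{SegBook} D.~Segal, {\it Polycyclic groups}, Cambridge Tracts in Mathematics, {\bf 82}, Cambridge University Press (1983).

\bibitem{Tush} A.\,V.~Tushev, {\it Primitive irreducible representations of finitely generated nilpotent groups}, arXiv:2207.02471.

\end{thebibliography}
\end{document}
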